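\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}^{\diamondsuit}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hd}{\mathcal{H}^{\diamondsuit}}
\newcommand{\sd}{s^{\diamondsuit}}
\newcommand{\nd}{\nabla^{\diamondsuit}}

\begin{document}

\title{Conditioned one-way simple random walk and geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey, Lesigne and Peign\'e proved that a one-way simple random walk with suitable drift,
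conditioned to remain among the ordinary, hook or strict partitions, is distributed as its
generalized Pitman transform. We give a short proof which treats the three cases at once. From the
definition of a tableau, the density of the transformed walk with respect to the killed walk is a
partial sum of a fixed product of geometric series. The theorem then follows from the law of large
numbers and dominated convergence.
\end{abstract}

\section{Introduction}

Let $p=(p_1,\ldots,p_N)$ be a probability vector and $(\varepsilon_1,\ldots,\varepsilon_N)$ the
standard basis of $\Z^N$. The one-way simple walk $\W$ starts at $0$ and makes independent steps,
equal to $\varepsilon_i$ with probability $p_i$. If one reads these steps as letters and inserts them
in a tableau by the Robinson--Schensted procedure, the successive shapes form a Markov chain
$\mathcal H$, called the Pitman transform of $\W$. O'Connell \cite{OC1}, \cite{OC2} showed that, for
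$p_1>\cdots>p_N$, this chain is distributed as $\W$ conditioned to remain a partition forever. The
transform was extended to other root systems in \cite{BBO} and \cite{LLP1}.

In \cite{LLP2}, Lecouvey, Lesigne and Peign\'e obtained the same statement for three sets
$\mathcal P^{\emptyset}$, $\mathcal P^{h}$ and $\mathcal P^{s}$, made of ordinary, hook and strict
partitions and attached to $\mathfrak{gl}(n)$, $\mathfrak{gl}(m,n)$ and $\mathfrak q(n)$. This is
their main result (Theorem 6.2.3 of the arXiv version). They compute the limit of the Martin kernel
of the killed walk and apply a theorem of Doob. The computation needs a quotient local limit theorem
for walks in a semigroup. It also needs a comparison of tensor and weight multiplicities, which rests
on crystal bases and a Littlewood--Richardson rule. We know of no other proof covering the three
cases. For Weyl chambers, and so for $\mathcal P^{\emptyset}$, the same authors later found a shorter
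argument \cite{LLP3}: they iterate the tensor product rule, expand each character by the Weyl formula
and control the terms with auxiliary walks indexed by the Weyl group. The reflection principle,
combined with the Weyl formula, is a close relative of that argument (see \cite{Ch}).

The proof below uses no Martin kernel, local limit theorem, representation, Weyl group or character
formula. Up to time $\ell$, the law of $\mathcal H$ has density $\psi(\W_\ell)$ with respect to that
of the killed walk, where $\psi(\lambda)=p^{-\lambda}s_\lambda(p)$ is a sum over the tableaux of shape
$\lambda$. Erase the letters $i$ from the $i$-th line of each tableau. This turns $\psi(\lambda)$ into
a partial sum of one convergent series with positive terms, and each term is present as soon as
$\lambda$ is far from the walls. So the density is bounded and tends to a constant on the event that
the walk survives, which is the theorem. The same computation shows that this event has positive
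probability and gives its value. Besides the strong law of large numbers, we quote only the
Robinson--Schensted bijections and, for strict partitions, the agreement of two usual tableau
definitions of the Schur $P$-functions. These facts involve no asymptotics and are also taken as
known in \cite{LLP2}.

Several ingredients have antecedents. The function $\psi$ and the law of $\mathcal H$ are in
\cite{OC1} and \cite{LLP2}, and our identity (\ref{finite}) is a form of the iterated tensor product
rule used in \cite{LLP3}. The limit of $\psi$ along the drift is Proposition 6.1.1 of \cite{LLP2}.
There it is deduced from three character formulas, and it serves only to evaluate a constant once the
main theorem is known. Forgetting the letters $i$ of row $i$ is the idea behind the marginally large
tableaux of Hong and Lee \cite{HL} (see \cite{SS} for $\mathfrak q(n)$). By following the insertion
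algorithm, Bufetov \cite{Bu} bounded the expected number of remaining letters in the unshifted cases.
Finally, it is classical to recover a bounded harmonic function from its limit along trajectories.
What we add is the observation that a single injection both bounds $\psi$ and gives its limit in the
three cases, and that nothing more is required.

Section \ref{Sec_tab} collects the definitions and the quoted facts on tableaux. In Section
\ref{Sec_Pitman}, we compare the walk with its Pitman transform in finite time. The theorem (Theorem
\ref{Th_main}) is stated and proved in Section \ref{Sec_cond}.

\section{Background on tableaux}\label{Sec_tab}

As in \cite{LLP2}, a symbol $\diamondsuit\in\{\emptyset,h,s\}$ specifies the case. For
$\diamondsuit=h$ we set $N=m+n$, and we rename $1<\cdots<N$ the letters written
$\overline m<\cdots<\overline 1<1<\cdots<n$ in that paper. For $\diamondsuit=\emptyset,s$ we set
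$N=m=n$.

\subsection{Partitions and their diagrams}

The three sets of partitions are
\begin{align*}
\mathcal P^{\emptyset}&=\{\lambda\in\Z_{\geq0}^N\mid\lambda_1\geq\cdots\geq\lambda_N\},\\
\mathcal P^{s}&=\{\lambda\in\mathcal P^{\emptyset}\mid
\text{the nonzero coordinates of $\lambda$ are distinct}\},\\
\mathcal P^{h}&=\{\lambda\in\Z_{\geq0}^N\mid\lambda_1\geq\cdots\geq\lambda_m,\
\lambda_{m+1}\geq\cdots\geq\lambda_N,\ \lambda_{m+j}=0\text{ for }j>\lambda_m\}.
\end{align*}
The diagram of $\lambda\in\Pd$ is the disjoint union of $N$ \emph{lines} $L_1,\ldots,L_N$, where $L_i$
has $\lambda_i$ boxes. Rows are numbered from the top. For $i\leq m$, the line $L_i$ is row $i$. It
starts in column $1$ if $\diamondsuit=\emptyset,h$ and in column $i$ if $\diamondsuit=s$. For
$\diamondsuit=h$, the line $L_{m+j}$ is the part of column $j$ lying below row $m$.

A \emph{path} of length $\ell$ in $\Pd$ is a sequence $\gamma=(\gamma_0,\ldots,\gamma_\ell)$ of points
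of $\Pd$ with $\gamma_0=0$ and steps in $\{\varepsilon_1,\ldots,\varepsilon_N\}$. Each step adds a box
to the diagram, so a path is the same thing as a standard tableau of shape $\gamma_\ell$. Every
$\lambda\in\Pd$ is the end of a path: build $L_1$, then $L_2$, and so on.

\subsection{Tableaux and Schur functions}

Call the letters $1,\ldots,m$ \emph{horizontal} and the letters $m+1,\ldots,N$ \emph{vertical}. For
$\diamondsuit=s$ only, we add vertical letters $1',\ldots,N'$, with the order
$1'<1<2'<2<\cdots<N'<N$. A \emph{tableau} of shape $\lambda\in\Pd$ is a filling of its diagram by
letters such that
\begin{enumerate}
\item rows weakly increase to the right and columns weakly increase downwards,
\item no vertical letter is repeated in a row and no horizontal letter is repeated in a column,
\item no row starts with a primed letter.
\end{enumerate}
For positive reals $p_1,\ldots,p_N$, put $p_{i'}=p_i$ and
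$p^\lambda=p_1^{\lambda_1}\cdots p_N^{\lambda_N}$. If $T$ is a filling or a word, $p^T$ denotes the
product of the $p_x$ over its letters $x$, counted with multiplicity. The sum
\[
\sd_\lambda(p)=\sum_{T\text{ tableau of shape }\lambda}p^T
\]
is the Schur function for $\diamondsuit=\emptyset$, the hook Schur function for $\diamondsuit=h$ and the
Schur $P$-function for $\diamondsuit=s$. It is positive, because filling each $L_i$ with the letter $i$
gives a tableau.

\subsection{Insertion and the Robinson--Schensted correspondence}

We recall the insertion of a letter $x\in\{1,\ldots,N\}$ so that the Pitman transform is fully
defined. Only Theorem \ref{Th_RS} will be used afterwards.

For $\diamondsuit=\emptyset,h$, the letter $x$ enters the first column of a tableau. It takes the place
of the topmost entry $y$ satisfying $y\geq x$ (if $x$ is horizontal) or $y>x$ (if $x$ is vertical), and
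$y$ enters the next column under the same rule. A letter which finds no such entry is put at the bottom
of the column, and the insertion stops.

For $\diamondsuit=s$, one inserts in other fillings. A \emph{hook word} is a word
$x_1\geq\cdots\geq x_k<x_{k+1}<\cdots<x_r$ with $1\leq k\leq r$. Its first $k$ letters form its
decreasing part and the others its increasing part. A \emph{decomposition tableau} of shape
$\lambda\in\mathcal P^s$ is a filling by $1,\ldots,N$ whose nonempty rows $v_1,v_2,\ldots$ are hook
words, each $v_i$ being a hook subword of maximal length of $v_{i+1}v_i$. The letter $x$ enters the
first row. If appending it gives a hook word, it is appended and the insertion stops. Otherwise $x$
replaces the leftmost $y\geq x$ of the increasing part, $y$ replaces the leftmost $z<y$ of the
decreasing part, and $z$ enters the next row.

Given a word $w$ of length $\ell$, insert its letters from left to right, starting from the empty
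filling. Let $P^\diamondsuit(w)$ be the result. It has the same letters as $w$. The sequence
$\mathfrak P^\diamondsuit(w)$ of the $\ell+1$ successive shapes is the \emph{Pitman transform} of $w$.

\begin{theorem}\label{Th_RS}\
\begin{enumerate}
\item The map $w\mapsto(P^\diamondsuit(w),\mathfrak P^\diamondsuit(w))$ is a bijection from
$\{1,\ldots,N\}^\ell$ onto the set of pairs $(T,\gamma)$, where $\gamma$ is a path of length $\ell$ in
$\Pd$ and $T$ is a tableau (a decomposition tableau if $\diamondsuit=s$) of shape $\gamma_\ell$.
\item For $\lambda\in\mathcal P^s$, the sum of $p^T$ over the decomposition tableaux $T$ of shape
$\lambda$ is $s^s_\lambda(p)$.
\end{enumerate}
\end{theorem}

For Assertion 1, see \cite{Fu} when $\diamondsuit=\emptyset$, \cite{BKK} or (after transposition)
\cite{KV} when $\diamondsuit=h$, and \cite[Section 4]{GJKKK} when $\diamondsuit=s$. Assertion 2 is
\cite[Theorem 2.17]{Se} together with \cite[Remark 2.6]{GJKKK}. It is stated with exactly the present
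conventions in \cite[\S\,2.1]{MT}.

\section{The walk and its Pitman transform}\label{Sec_Pitman}

\subsection{The two processes}

Assume from now on that $p_1+\cdots+p_N=1$, and let $X_1,X_2,\ldots$ be independent letters of
$\{1,\ldots,N\}$ with law $p$. For $\ell\geq0$, set
\[
\W_\ell=\varepsilon_{X_1}+\cdots+\varepsilon_{X_\ell}\qquad\text{and}\qquad
\Hd_\ell=\text{shape of }P^\diamondsuit(X_1\cdots X_\ell).
\]
We abbreviate $(\W_0,\ldots,\W_\ell)$ to $\W_{[\ell]}$, and similarly for $\Hd$. Thus
$\Hd_{[\ell]}=\mathfrak P^\diamondsuit(X_1\cdots X_\ell)$.

\subsection{Comparison in finite time}

Put $\psi(\lambda)=p^{-\lambda}\sd_\lambda(p)$ for $\lambda\in\Pd$, and $\psi=0$ outside $\Pd$.

\begin{proposition}\label{Prop_density}
For any path $\gamma$ of length $\ell$ in $\Pd$,
\begin{equation}\label{density}
\PP[\Hd_{[\ell]}=\gamma]=\sd_{\gamma_\ell}(p)=\psi(\gamma_\ell)\,\PP[\W_{[\ell]}=\gamma].
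\end{equation}
Consequently $\Hd$ is a Markov chain on $\Pd$ with transition matrix
\begin{equation}\label{Pi}
\Pi(\mu,\lambda)=
\begin{cases}
\sd_\lambda(p)/\sd_\mu(p)&\text{if }\lambda-\mu\in\{\varepsilon_1,\ldots,\varepsilon_N\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
A word $w$ has probability $p^w=p^{P^\diamondsuit(w)}$. By Theorem \ref{Th_RS}, the sum of these
numbers over the words with $\mathfrak P^\diamondsuit(w)=\gamma$ is $\sd_{\gamma_\ell}(p)$. Since
$\PP[\W_{[\ell]}=\gamma]=p^{\gamma_\ell}$, we get (\ref{density}). The quotient of the first equality
at two consecutive times gives the Markov property and (\ref{Pi}).
\end{proof}

\section{The walk conditioned to stay in $\Pd$}\label{Sec_cond}

\subsection{Bound and limit for $\psi$}

The hypothesis on the drift is that of \cite{LLP2}.

\begin{condition}\label{Cond}
We have $p_1>\cdots>p_m>0$ and, when $\diamondsuit=h$, also $p_{m+1}>\cdots>p_N>0$.
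\end{condition}

For $1\leq i\leq N$, split the letters $x>i$ into two sets. The set $A_i$ contains those of the same
kind (horizontal or vertical) as $i$, and $B_i$ contains the others. A \emph{tail} is an $N$-tuple
$u=(u_1,\ldots,u_N)$ of weakly increasing words, possibly empty, such that $u_i$ has only letters
$x>i$ and repeats no letter of $B_i$. Its \emph{mass} is
\[
\omega(u)=\prod_{i=1}^N p^{u_i}\,p_i^{-|u_i|},
\]
where $|u_i|$ is the length of $u_i$. To choose $u_i$ is to choose a multiplicity in $\Z_{\geq0}$ for
each letter of $A_i$ and in $\{0,1\}$ for each letter of $B_i$. Condition \ref{Cond} gives $p_x<p_i$
for $x\in A_i$. The total mass is therefore finite, and equal to
\begin{equation}\label{nabla}
\nd:=\sum_u\omega(u)=\prod_{i=1}^N\;
\frac{\prod_{x\in B_i}(1+p_x/p_i)}{\prod_{x\in A_i}(1-p_x/p_i)}.
\end{equation}

\begin{proposition}\label{Prop_psi}
Under Condition \ref{Cond},
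\begin{enumerate}
\item $\psi(\lambda)\leq\nd$ for every $\lambda\in\Pd$,
\item $\psi(\lambda^{(\ell)})\to\nd$ for every sequence $(\lambda^{(\ell)})$ in $\Pd$ such that
$\lambda^{(\ell)}/\ell\to p$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $T$ be a tableau of shape $\lambda$. We claim that the entries of $L_i$ are at least $i$. Lines
weakly increase and start with an unprimed letter, so this holds for $L_1$. Suppose it holds for $L_i$.
The first box of $L_{i+1}$, if there is one, lies just below a box of $L_i$ when $i$ is horizontal, and
just to the right of one when $i$ is vertical. As $i$ cannot be repeated in that direction, its entry
exceeds $i$. Being unprimed, this entry is at least $i+1$, and the claim follows.

Hence there is a unique tail $u$ such that, for every $i$, the line $L_i$ of $T$ reads
\begin{equation}\label{line}
\underbrace{i\;i\,\cdots\,i}_{\lambda_i-|u_i|}\;u_i.
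\end{equation}
The tableau $T$ is determined by $\lambda$ and $u$, and $p^T=p^\lambda\omega(u)$. Writing $U(\lambda)$
for the set of tails of the tableaux of shape $\lambda$, we obtain
\[
\psi(\lambda)=\sum_{u\in U(\lambda)}\omega(u)\leq\nd.
\]

2. Since the series (\ref{nabla}) converges and has positive terms, it suffices to show that each tail
$u$ lies in $U(\lambda^{(\ell)})$ for all large $\ell$. Let $r=\max_i|u_i|$. By Condition \ref{Cond},
for large $\ell$ the point $\lambda=\lambda^{(\ell)}$ satisfies
\[
\lambda_i>r+N\quad(1\leq i\leq N)\qquad\text{and}\qquad
\lambda_i-\lambda_{i+1}>r\quad(1\leq i<N,\ i\neq m).
\]
Then none of the last $r$ boxes of a line shares a side with a line of greater index. Fill the lines
according to (\ref{line}). Each $L_i$ starts with $i$, and the tableau rules hold inside it. If a box
of $L_i$ shares a side with a box of $L_j$, where $j>i$, then the second box is below or to the right
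of the first. The first contains $i$, and the second contains a letter at least $j$, hence strictly
greater. So the filling is a tableau and $u\in U(\lambda)$.
\end{proof}

\begin{example}
Take $\diamondsuit=h$, $m=n=2$ and $\lambda=(5,3,3,1)$. The lines of the tableau
\[
T=\begin{array}{ccccc}
1&1&1&\mathbf 2&\mathbf 4\\
2&2&\mathbf 3\\
3&4\\
3\\
\mathbf 4
\end{array}
\]
read $11124$, $223$, $334$ and $4$. Its tail, in bold, is $(24,3,4,\emptyset)$, and
$p^T=p^\lambda\cdot\frac{p_2p_4}{p_1^2}\cdot\frac{p_3}{p_2}\cdot\frac{p_4}{p_3}$.
\end{example}

\subsection{The law of the conditioned walk}

Let $S_\ell$ be the event that $\W_0,\ldots,\W_\ell$ all belong to $\Pd$, and let
$S=\bigcap_{\ell\geq0}S_\ell$.

\begin{theorem}[Lecouvey, Lesigne and Peign\'e]\label{Th_main}
Let $\diamondsuit\in\{\emptyset,h,s\}$. Under Condition \ref{Cond}, we have $\PP[S]=1/\nd>0$, and the
walk $\W$ conditioned on $S$ has the same law as $\Hd$. In particular, both are Markov chains with
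transition matrix (\ref{Pi}).
\end{theorem}

\begin{proof}
Fix a path $\gamma$ of length $k$ in $\Pd$. For $\ell\geq k$, sum (\ref{density}) over the paths of
length $\ell$ in $\Pd$ which extend $\gamma$. This gives
\begin{equation}\label{finite}
\PP[\Hd_{[k]}=\gamma]=
\mathbb E\big[\psi(\W_\ell)\,\mathbf 1_{S_\ell}\,\mathbf 1_{\{\W_{[k]}=\gamma\}}\big].
\end{equation}
By the strong law of large numbers, $\W_\ell/\ell\to p$ almost surely. By Proposition \ref{Prop_psi},
the variables $\psi(\W_\ell)\mathbf 1_{S_\ell}$ lie in $[0,\nd]$ and tend almost surely to $\nd$ on
$S$. Outside $S$ they are eventually zero. Dominated convergence in (\ref{finite}) yields
\begin{equation}\label{infinite}
\PP[\Hd_{[k]}=\gamma]=\nd\;\PP[\W_{[k]}=\gamma,\ S].
\end{equation}
For $k=0$ this reads $1=\nd\,\PP[S]$. The right-hand side of (\ref{infinite}) is therefore
$\PP[\W_{[k]}=\gamma\mid S]$, for every $k$ and $\gamma$.
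\end{proof}

\subsection{A consequence}

The probability of survival from an arbitrary point, which is Corollary 6.3.1 of \cite{LLP2}, can be
read on the same identity.

\begin{corollary}
Under Condition \ref{Cond}, every $\lambda\in\Pd$ satisfies
\[
\PP[\lambda+\W_\ell\in\Pd\text{ for all }\ell\geq0]=\frac{p^{-\lambda}\sd_\lambda(p)}{\nd}.
\]
\end{corollary}

\begin{proof}
Apply (\ref{infinite}) to a path ending at $\lambda$. The left-hand side is $\sd_\lambda(p)$. As the
steps of $\W$ are independent, the right-hand side is $\nd p^\lambda$ times the required probability.
\end{proof}

\noindent\textbf{Remarks:} (i) By the corollary, the walk started at any point of $\Pd$ and conditioned
to stay there moves from $\mu$ to $\mu+\varepsilon_i$ with probability
$p_i\,\psi(\mu+\varepsilon_i)/\psi(\mu)$. Its transition matrix is thus (\ref{Pi}) whatever the
starting point.

\noindent(ii) Written out in each case, (\ref{nabla}) gives the constants found in \cite{LLP2}:
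\begin{gather*}
\nabla^{\emptyset}=\prod_{i<j}\frac{p_i}{p_i-p_j},\qquad
\nabla^{s}=\prod_{i<j}\frac{p_i+p_j}{p_i-p_j},\\
\nabla^{h}=\prod_{i<j\leq m}\frac{p_i}{p_i-p_j}\;\prod_{m<i<j}\frac{p_i}{p_i-p_j}\;
\prod_{i\leq m<j}\frac{p_i+p_j}{p_i}.
\end{gather*}

\end{document}
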